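\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathcal{C}}
\newcommand{\up}{^{\text{up}}}
\begin{document}
\title{A Short Proof of the Approximate Capacity Region of the Gaussian Z-Interference Channel with Conferencing Encoders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gaussian Z-Interference Channel (GZIC) is studied when its two encoders can confer over rate-limited links. Bagheri, Motahari, and Khandani determined its capacity region within 1.71 bits per user and its sum-capacity within 2 bits, by treating five parameter regimes separately. Here their theorem is proved with one coding scheme and one power allocation for all channel parameters. The rate splitting is explicit, so Fourier--Motzkin elimination is not needed, and the gap analysis reduces to six elementary inequalities. Against the same outer bound, which is also proved in full, the gap falls to 0.5 bit for User 1, 1 bit for User 2, and 1.5 bits for the sum.
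\end{abstract}

\section{Introduction}
A receiver that overhears another user can decode part of the unwanted signal and regard the remainder as noise. The Han--Kobayashi (HK) scheme \cite{HK} is built on this idea. It comes within one bit of the capacity region of the two-user Gaussian Interference Channel (GIC) when the undecoded part arrives at the noise level \cite{ETW}.

Links between the encoders add two options: a transmitter can cancel interference caused by the other user, or it can relay that user's data. In the GZIC only one receiver suffers interference, but both options are already useful. The purpose of this paper is to show that they can be combined and analyzed in one short argument.

\textbf{\emph{Prior Works}}. Willems \cite{Willems} introduced conferencing encoders for the multiple access channel, where he showed that it is optimal to share parts of the messages. For the GZIC, Bagheri, Motahari, and Khandani \cite{BMK} proved that an explicit outer bound is achievable within 1 bit for User 1 and 1.71 bits for User 2, and that it gives the sum-capacity within 2 bits. Their proof begins with one-way cooperation and then designs a scheme for each of five regimes, one of which uses compression. It relies on several Fourier--Motzkin eliminations, which yield up to fourteen inequalities each. Independently, Wang and Tse \cite{WT} treated the general complex GIC with conferencing encoders. Their strategy has seven codes and covers all parameters. Its gap of 6.5 bits per user, or 3.25 bits per real dimension, does not imply the theorem of \cite{BMK}. We know of no other proof of that theorem.

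\textbf{\emph{Contributions and Relation to Previous Works}}. The theorem of \cite{BMK} is reproved, with smaller constants, from the basic information inequalities and the law of large numbers. As in \cite{BMK}, there is no binning, and each receiver jointly decodes at most three signals. Three choices make the proof short.
\begin{enumerate}
\item The common parts of both messages travel in \emph{one} codeword, and each private codeword is indexed by the \emph{whole} message of its user. Each receiver then has only three rate constraints, and they are nested.
\item Nested constraints can be met greedily, by filling the private part of a message first and its common part last. This replaces Fourier--Motzkin elimination.
\item The powers are explicit functions of the channel parameters, matched to the terms of the outer bound. This removes the five regimes.
\end{enumerate}
The coding techniques themselves are known. Zero-forcing over one link, and relaying over the other both above and below the noise level of Receiver 1, come from \cite{BMK}. One strategy for all parameters, and a codeword that carries common messages of both users, appear in \cite{WT}. Nested indexing is superposition coding in the form of Bergmans \cite{Bergmans}. Chong, Motani, Garg, and El Gamal \cite{CMGE} used it, with non-unique decoding, to simplify the HK region. The contribution here is the particular code and power allocation, and the resulting analysis. The numerical study in \cite{BMK}, and the constants given there for individual regimes (a few of which are smaller than the uniform ones below), are not revisited.

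Section \ref{sec:model} fixes the model, and Section \ref{sec:upper} proves the outer bound. Section \ref{sec:scheme} gives the scheme and the main theorem, and Section \ref{sec:conclusion} concludes. The error analysis and the gap analysis are in the two appendices.

\textbf{\emph{Notation}}. Logarithms are binary, $x^+\triangleq\max\{x,0\}$, and $\C(x)\triangleq\frac12\log(1+x)$, so that $4^{\C(x)}=1+x$. The index $k\in\{1,2\}$ denotes a user, and $j\triangleq 3-k$ denotes the other one. Signals are real vectors of length $n$.

\section{System Model and Preliminaries}\label{sec:model}
The channel is
\begin{equation}
Y_1=X_1+N_1,\qquad Y_2=aX_1+X_2+N_2,
\end{equation}
where $a\ge0$ and the entries of $N_1,N_2$ are independent $\mathcal N(0,1)$ variables. Encoder $k$ holds a uniform message $m_k$ of rate $R_k$. The two messages and the noises are mutually independent.

Before transmitting, the encoders hold a conference, which may be interactive. Everything that Encoder $k$ tells Encoder $j$ is denoted by $q_{kj}$, and takes at most $2^{nC_{kj}}$ values. Encoder $k$ then sends $X_k=f_k(m_k,q_{jk})$, subject to $\|X_k\|^2\le nP_k$, and Receiver $k$ estimates $m_k$ from $Y_k$. The capacity region is the closure of the set of rate pairs at which both average error probabilities can be made to vanish as $n\to\infty$. Its points are called achievable.

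Let $\mathcal R\up$ be the outer bound of Lemma \ref{lem:upper}. In the terminology of \cite{BMK}, a scheme is $\mathcal R(\Delta_1,\Delta_2)$ \emph{achievable} if it achieves
\[
\big((R_1\up-\Delta_1)^+,\,(R_2\up-\Delta_2)^+\big)\qquad\text{for every }(R_1\up,R_2\up)\in\mathcal R\up .
\]
Three abbreviations are used throughout:
\begin{equation}
Q\triangleq a^2P_1,\qquad J\triangleq 1+Q+P_2,\qquad D\triangleq\frac{(P_1-Q)^+}{1+Q}.
\end{equation}

\section{Upper Bounds}\label{sec:upper}
The following region is exactly the outer bound of \cite{BMK}. A proof is included so that nothing has to be imported. The side information used for (\ref{eq:u4}) is that of \cite{WT}, and the degradedness step is classical for the Z channel (cf.\ \cite{Costa}).

\begin{lemma}\label{lem:upper}
The capacity region lies in the set $\mathcal R\up$ of nonnegative pairs satisfying
\begin{align}
R_1&\le\C(P_1)\label{eq:u1}\\
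R_2&\le\C(P_2)+C_{21}\label{eq:u2}\\
R_2&\le\C(2Q+2P_2)\label{eq:u3}\\
R_1+R_2&\le\C(D)+\C(2Q+2P_2)+C_{12}\label{eq:u4}\\
R_1+R_2&\le\C(P_1+2Q+2P_2+P_1P_2).\label{eq:u5}
\end{align}
\end{lemma}
\begin{IEEEproof}
Fano's inequality gives $nR_k\le I(m_k;Y_k)+o(n)$. We repeatedly use that the Gaussian law maximizes entropy for given second moments \cite{CT}. Since $\|aX_1+X_2\|^2\le n(2Q+2P_2)$, this gives (\ref{eq:u1}) and (\ref{eq:u3}). Since $(m_1,q_{21})$ determines $X_1$,
\[
I(m_2;Y_2)\le I(m_2;q_{21},Y_2|m_1)\le nC_{21}+I(X_2;X_2+N_2|m_1,q_{21})\le nC_{21}+n\C(P_2),
\]
which gives (\ref{eq:u2}).

For (\ref{eq:u5}), let $\Sigma$ be the time-averaged $2\times2$ second-moment matrix of $(X_1,aX_1+X_2)$. Its trace is at most $P_1+2Q+2P_2$. Its determinant equals that of the corresponding matrix of $(X_1,X_2)$, so it is at most $P_1P_2$. The bound follows from
\[
n(R_1+R_2)-o(n)\le I(X_1,X_2;Y_1,Y_2)\le\tfrac n2\log\det(\mathbf I+\Sigma)=n\C(\operatorname{tr}\Sigma+\det\Sigma).
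\]

For (\ref{eq:u4}), put $G=(m_2,q_{12})$, which determines $X_2$, and $V=aX_1+N_2$. Then
\begin{align*}
I(m_1;Y_1)&\le I(m_1;q_{12},Y_1|m_2)\le nC_{12}+I(X_1;Y_1|G),\\
I(m_2;Y_2)&\le I(G,X_1;Y_2)-I(X_1;Y_2|G)\le n\C(2Q+2P_2)-I(X_1;V|G).
\end{align*}
It remains to show that $\Gamma\triangleq I(X_1;Y_1|G)-I(X_1;V|G)\le n\C(D)$. If $a\ge1$, then $Y_1$ is a stochastically degraded version of $V$, and $\Gamma\le0$. If $a<1$, replace $V$ by $aY_1+\sqrt{1-a^2}\,N'$, where $N'$ is a new standard Gaussian vector. This preserves the law of $(G,X_1,V)$ and makes $(G,X_1)\to Y_1\to V$ a Markov chain. Hence, with $\lambda=a(1+D)$,
\[
\Gamma=I(X_1;Y_1|V,G)\le h(Y_1-\lambda V)-h\big(N_1\,\big|\,aN_1+\sqrt{1-a^2}\,N'\big).
\]
Here $1+D=\frac{1+P_1}{1+Q}$, and the average power of $Y_1-\lambda V$ is at most
\[
(1-a\lambda)^2(1+P_1)+\lambda^2(1-a^2)=(1-a^2)(1+D).
\]
The subtracted entropy equals $\frac n2\log\big(2\pi e(1-a^2)\big)$. Thus $\Gamma\le n\C(D)$.
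\end{IEEEproof}

\section{Bidirectional Cooperation}\label{sec:scheme}
The scheme below is used for all $a,P_1,P_2,C_{12},C_{21}$. In particular, unidirectional cooperation needs no separate treatment.

\subsection{Signaling and Decoding}
Each message is split as $m_k=(m_{kc},m_{kh},m_{kp})$. The part $m_{kc}$ is common, $m_{kh}$ is private but sent with the help of the other encoder, and $m_{kp}$ is private and sent without help. Write $m_c=(m_{1c},m_{2c})$. The conference consists of
\[
q_{12}=m_{1h},\qquad q_{21}=(m_{2c},m_{2h}).
\]
After it, the encoders can form
\begin{equation}\label{eq:signal}
\begin{split}
X_1&=X_c(m_c)+X_{1h}(m_{1h})+X_{1p}(m_1)+X_{2h}(m_c,m_{2h}),\\
X_2&=X_{2p}(m_2)-aX_{1h}(m_{1h}).
\end{split}
\end{equation}
Each of the five codebooks has one codeword for every value of the index shown. All codeword entries are independent centered Gaussian variables, with variances $P_c,P_{1h},P_{1p},P_{2h},P_{2p}$, respectively. The signal $X_{1h}$ cancels at Receiver 2, so
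\begin{equation}\label{eq:received}
\begin{split}
Y_1&=X_c+X_{1h}+X_{1p}+[X_{2h}+N_1],\\
Y_2&=aX_c+aX_{2h}+X_{2p}+[aX_{1p}+N_2].
\end{split}
\end{equation}
The bracketed terms are treated as noise. Their variances are
\[
d_1\triangleq1+P_{2h},\qquad d_2\triangleq1+a^2P_{1p}.
\]
The other three terms of $Y_k$ are determined by $(m_k,m_{jc})$. Receiver $k$ finds the value of this pair for which their sum is nearest to $Y_k$, and outputs its first component.

\subsection{Power Allocation}
Each transmitter reserves a quarter of its power for zero-forcing. Set
\begin{equation}\label{eq:power}
P_{1h}=\frac{P_1P_2}{4J},\quad
P_{1p}=\frac D2,\quad
a^2P_{2h}=\frac{(Q-P_1)^+}{2(1+P_1)},\quad
P_c=\frac34P_1-P_{1p}-P_{2h},\quad
P_{2p}=\frac34P_2,
\end{equation}
with $P_{2h}=0$ if $a=0$. Then $P_{1p}\le\frac{P_1}{2(1+Q)}$ and $P_{2h}\le\frac{P_1}{2(1+P_1)}$, and at most one of these two powers is nonzero. Consequently $P_c\ge0$ and
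\begin{equation}\label{eq:dd}
d_1d_2\le\tfrac32 .
\end{equation}
The entries of $X_1$ and $X_2$ have variances $\frac{P_1}4\big(3+\frac{P_2}J\big)$ and $\frac{P_2}4\big(3+\frac QJ\big)$. So the variance for $X_k$ is strictly below $P_k$, unless $P_k=0$, in which case $X_k=0$.

\subsection{Achievable Region}
Each receiver has three rate thresholds:
\begin{align*}
\alpha_1&\triangleq\C\Big(\frac{P_{1p}}{d_1}\Big),&
\beta_1&\triangleq\C\Big(\frac{P_{1p}+P_{1h}}{d_1}\Big),&
\gamma_1&\triangleq\C\Big(\frac{P_{1p}+P_c}{d_1}\Big),\\
\alpha_2&\triangleq\C\Big(\frac{P_{2p}}{d_2}\Big),&
\beta_2&\triangleq\C\Big(\frac{P_{2p}+a^2P_{2h}}{d_2}\Big),&
\gamma_2&\triangleq\C\Big(\frac{P_{2p}+a^2P_{2h}+a^2P_c}{d_2}\Big).
\end{align*}
The two private parts of User $k$ will together carry a rate of at most $b_k$, where
\[
b_1\triangleq\min\{\beta_1,\ \alpha_1+C_{12}\},\qquad b_2\triangleq\beta_2 .
\]
The excess $(R_k-b_k)^+$ goes into the common codeword, where it adds to the load of the other receiver.

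\begin{lemma}\label{lem:inner}
The scheme achieves every nonnegative pair $(R_1,R_2)$ such that $R_2\le\alpha_2+C_{21}$ and
\begin{equation}\label{eq:load}
R_k+(R_j-b_j)^+\le\gamma_k\qquad\text{for each $k$ with }R_k>0 .
\end{equation}
\end{lemma}
\begin{IEEEproof}
The error analysis is given in Appendix \ref{app:rate}.
\end{IEEEproof}

\begin{theorem}\label{thm:main}
For all $a,P_1,P_2,C_{12},C_{21}\ge0$, the scheme is $\mathcal R(0.5,1)$ achievable. Hence $\mathcal R\up$ gives the capacity region within 0.5 bit for User 1 and 1 bit for User 2, and the sum-capacity within 1.5 bits.
\end{theorem}
\begin{IEEEproof}
Lemmas \ref{lem:upper} and \ref{lem:inner} are compared in Appendix \ref{app:gap}.
\end{IEEEproof}

Theorem \ref{thm:main} contains the main result of \cite{BMK}, namely $\mathcal R(1,1.71)$ achievability with a sum-rate gap of 2 bits. That paper also observes that, for $Q\le1$, treating interference as noise without any conference is $\mathcal R(0,1)$ achievable. This is immediate from (\ref{eq:u1}) and (\ref{eq:u3}): the rates are then $\C(P_1)$ and $\frac12\log\frac J{1+Q}\ge\frac12\log\frac J2\ge\C(2Q+2P_2)-1$.

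\section{Conclusion}\label{sec:conclusion}
One superposition code with zero-forcing and relaying is $\mathcal R(0.5,1)$ achievable for the GZIC with conferencing encoders, whatever the channel parameters. Its powers depend only on $a$, $P_1$, and $P_2$. The link capacities and the target rates affect only the points at which the two messages are cut. No claim is made that the constants are the best possible.

\appendices
\section{Achievable Rate (Proof of Lemma \ref{lem:inner})}\label{app:rate}
\emph{Rate splitting.} Since $\alpha_k\le b_k$, the interval $[0,R_k]$ can be cut at $\alpha_k$ and $b_k$:
\begin{equation}\label{eq:split}
R_{kp}=\min\{R_k,\alpha_k\},\qquad R_{kp}+R_{kh}=\min\{R_k,b_k\},\qquad R_{kc}=(R_k-b_k)^+ .
\end{equation}
The conference fits the links, because $R_{1h}\le b_1-\alpha_1\le C_{12}$ and $R_{2c}+R_{2h}=(R_2-\alpha_2)^+\le C_{21}$. Fix $\epsilon>0$, and give each part of nominal rate $r$ exactly $\lfloor n(r-2\epsilon)^+\rfloor$ bits.

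Fix the transmitted messages, and take probabilities over the codebooks and the noise. If $R_k=0$, then Receiver $k$ cannot err, so let $R_k>0$. A \emph{competitor} is a pair $(m_k',m_{jc}')$ with $m_k'\ne m_k$. Receiver $k$ errs only if some competitor \emph{wins}, meaning that its signal is at least as near to $Y_k$ as the true one.

\emph{One competitor.} Write (\ref{eq:received}) as $Y_k=S_c+S_h+S_p+Z$. The bracketed term $Z$ has i.i.d.\ $\mathcal N(0,d_k)$ entries and is independent of the three codebooks that Receiver $k$ uses. For $F\subseteq\{c,h,p\}$, let $S_F=\sum_{\ell\in F}S_\ell$, and let $s_F$ be the variance of its entries. Let $\phi_v$ be the density of $n$ i.i.d.\ $\mathcal N(0,v)$ variables. By the law of large numbers, the event
\[
E:\qquad\frac{\phi_{d_k+s_F}(Z+S_F)}{\phi_{d_k}(Z)}\le2^{-n(\C(s_F/d_k)-\epsilon)}\quad\text{for all }F
\]
has probability tending to 1.

For a given competitor, let $F$ be the set of codebooks in which its index differs from the true index. It wins exactly when $\phi_{d_k}(Z+S_F-S_F')\ge\phi_{d_k}(Z)$, where $S_F'$, its own version of $S_F$, is independent of $(Z,S_c,S_h,S_p)$. Given these four vectors, the left side has mean $\phi_{d_k+s_F}(Z+S_F)$. Markov's inequality, used as in Shannon's random coding bound \cite{Shannon}, therefore gives
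\begin{equation}\label{eq:pair}
\Pr(E\text{ holds and the competitor wins})\le2^{-n(\C(s_F/d_k)-\epsilon)}.
\end{equation}

\emph{All competitors.} By the indexing in (\ref{eq:signal}), $F$ always contains $p$, and the competitors fall into three classes. In the table, $\rho$ is the total nominal rate of the parts that can vary within a class.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|c}
\text{class}&F\text{ contains}&\rho&\C(s_F/d_k)\text{ is at least}\\ \hline
m_c'=m_c,\ m_{kh}'=m_{kh}&p&R_{kp}&\alpha_k\\
m_c'=m_c,\ m_{kh}'\ne m_{kh}&p,\ h&R_{kp}+R_{kh}&\beta_k\\
m_c'\ne m_c&p,\ c,\text{ and also $h$ if $k=2$}&R_k+R_{jc}&\gamma_k
\end{array}
\]
In each row, $\rho$ is at most the last entry. This follows from (\ref{eq:split}) for the first two rows and from (\ref{eq:load}) for the third. In a nonempty class, some varying part has at least one bit, so the class has at most $2^{n(\rho-2\epsilon)}$ members. By (\ref{eq:pair}) and the union bound, Receiver $k$ errs with probability at most $\Pr(E^c)+3\cdot2^{-n\epsilon}$, which tends to 0.

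Finally, let an encoder send the zero vector whenever (\ref{eq:signal}) would violate its power constraint. By the variances computed after (\ref{eq:dd}) and the law of large numbers, this happens with vanishing probability. Averaging over the messages shows that, for some sequence of fixed codebooks, the sum of the two error probabilities vanishes. Letting $\epsilon\to0$ completes the proof. \hfill$\blacksquare$

\section{Gap Analysis (Proof of Theorem \ref{thm:main})}\label{app:gap}
By (\ref{eq:power}) and (\ref{eq:dd}),
\begin{equation}\label{eq:gamma}
4^{\gamma_1}=\frac{1+\frac34P_1}{d_1}\ge\frac{d_2(1+P_1)}2,\qquad
4^{\gamma_2}=\frac{1+\frac34(Q+P_2)}{d_2}\ge\frac{d_1J}2 .
\end{equation}
Since $1\le d_k\le\frac32$, the individual thresholds satisfy
\begin{equation}\label{eq:single}
4^{\gamma_1+\frac12}\ge1+P_1,\qquad
4^{\alpha_2+1}\ge1+P_2,\qquad
4^{\gamma_2+1}\ge2J\ge1+2Q+2P_2 .
\end{equation}
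In a sum of two thresholds, the factor $d_1$ or $d_2$ on the right of (\ref{eq:gamma}) cancels the denominator of the other threshold. Using also $JD\ge P_1-Q$,
\begin{align*}
4^{\gamma_2+\alpha_1+\frac32}&\ge4J(1+P_{1p})=2J(2+D)\ge(1+2Q+2P_2)(1+D),\\
4^{\gamma_2+\beta_1+\frac32}&\ge4J(1+P_{1p}+P_{1h})=4J+2JD+P_1P_2\ge4+2P_1+2Q+4P_2+P_1P_2,\\
4^{\gamma_1+\beta_2+\frac32}&\ge4(1+P_1)(1+P_{2p}+a^2P_{2h})=(1+P_1)(4+3P_2)+2(Q-P_1)^+\\
&\ge4+2P_1+2Q+3P_2+3P_1P_2 .
\end{align*}
The last two lower bounds exceed $1+P_1+2Q+2P_2+P_1P_2$, term by term.

Now let $(R_1\up,R_2\up)\in\mathcal R\up$. Comparing the first of these three estimates with (\ref{eq:u4}), and the other two with (\ref{eq:u5}), gives
\begin{equation}\label{eq:sum}
R_1\up+R_2\up-\tfrac32\le\gamma_k+b_j\qquad\text{for }k=1,2 .
\end{equation}
Put $R_1=(R_1\up-\frac12)^+$ and $R_2=(R_2\up-1)^+$. All thresholds are nonnegative, so (\ref{eq:u1})--(\ref{eq:u3}) and (\ref{eq:single}) give
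\[
R_1\le\gamma_1,\qquad R_2\le\alpha_2+C_{21},\qquad R_2\le\gamma_2 .
\]
To check (\ref{eq:load}), let $R_k>0$. If $R_j\le b_j$, the condition reads $R_k\le\gamma_k$, which has just been shown. Otherwise both rates are positive, so $R_1+R_2=R_1\up+R_2\up-\frac32$, and the condition is (\ref{eq:sum}). By Lemma \ref{lem:inner}, $(R_1,R_2)$ is achievable. Choosing a point of $\mathcal R\up$ with the largest sum gives the statement on the sum-capacity. \hfill$\blacksquare$

\end{document}
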